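\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\Pr{\mathsf{P}}
\def\K{\mathcal{K}}
\def\SL{\mathrm{SL}}
\def\tr{\mathrm{tr}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Growth in $\SL_2$ and continued fractions with an irreducible denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
The polynomial form of Zaremba's conjecture predicts that for $q>2$ every $f\in\F_q[t]$ is the denominator of a fraction whose partial quotients are all linear. For irreducible $f$ this is known when $\deg f\le q$. We prove it for irreducible $f$ of degree up to $q^{3/2}$, where $q$ is large and odd, and we find the number of numerators asymptotically. Over a fixed field of odd order we lower the bound for the degrees of the partial quotients from $\log_q\deg f$ to $(2/3+o(1))\log_q\deg f$.
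}

\section{Introduction}

This paper is about rational functions over a finite field with a prescribed denominator and small partial quotients. Let $f\in\F_q[t]$ be monic of degree $n$, and let $a$ be coprime to $f$ with $\deg a<n$. Then
\[
\frac af=[0;b_1,\dots,b_s],\qquad b_i\in\F_q[t],\quad \deg b_i\ge1 .
\]
Denote by $N_D(f)$ the number of such $a$ with $\deg b_i\le D$ for all $i$. The number $N_1(f)$ is called the {\it orthogonal multiplicity} of $f$. These numerators give good digital nets, and linear recurring sequences with a good linear complexity profile, see \cite{N87}, \cite{N92}.

The polynomial analogue of Zaremba's conjecture asserts that $N_D(f)>0$ with $D$ independent of $f$. Its sharp form asserts that $N_1(f)>0$ whenever $q>2$, see \cite{Bl}, \cite{Fr}. The field $\F_2$ is special. There $N_1(f)$ can vanish, but it is positive for irreducible $f$ by a theorem of Mesirov and Sweet \cite{MS}; see \cite{NG} for recent work. For general $q$ Blackburn \cite{Bl} treated degrees of order $\sqrt q$, and the best published result known to us is due to Friesen \cite{Fr}.

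\begin{theorem}\label{t:Fr}
If $n\le q/2$, or if $f$ is irreducible and $n\le q$, then $N_1(f)>0$.
\end{theorem}

There are about $n$ places where a partial quotient of degree greater than $D$ can occur, and each has probability about $q^{-D}$. So the union bound stops at $n\approx q^D$. This is the range of Theorem \ref{t:Fr}, and for fixed $q$ it gives $D=\log_qn+O(1)$. We pass this threshold by a power.

\begin{theorem}\label{t:linear}
Let $q$ be odd and let $f\in\F_q[t]$ be irreducible of degree $n\le q^{3/2}$. Then
\[
N_1(f)=(q-1)^n\bigl(1+O(q^{-1/4})\bigr).
\]
In particular, $N_1(f)>0$ once $q$ exceeds an absolute constant.
\end{theorem}

At the end of this range the good numerators have density about $\exp(-\sqrt q)$. Theorem \ref{t:linear} is a case of our main result.

\begin{theorem}\label{t:main}
Let $q$ be odd, $D\ge1$, and let $f\in\F_q[t]$ be irreducible of degree $n\ge D$. If $Dn^2\le q^{3D}$, then
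\begin{equation}\label{f:main}
N_D(f)=q^n\exp\bigl(-(1-q^{-1})\,nq^{-D}\bigr)\bigl(1+O(q^{-D/4})\bigr),
\end{equation}
where the implied constant is absolute.
\end{theorem}

\begin{corollary}\label{c:fixed}
Let $q$ be odd. Every irreducible $f\in\F_q[t]$ of degree $n$ has a numerator with
\[
\max_i\deg b_i\le\tfrac23\log_qn+\tfrac13\log_q(1+\log_qn)+O(1).
\]
\end{corollary}

Let us compare this with the integers. Bourgain and Kontorovich \cite{BK} proved Zaremba's conjecture for almost all denominators. For an individual prime $p$, Moshchevitin, Murphy and Shkredov \cite{MMS} gained a factor $\log\log p$ over the union bound. The preprints \cite{Sh26}, \cite{Zh} announce the integer conjecture with a large absolute constant. We know of no polynomial version of these preprints, and we do not use them.

Our first step is the idea of \cite{MMS}. The beginning of the expansion is a condition on $a$ and the end is a condition on $a^{-1}\bmod f$. Growth in $\SL_2$ makes the two conditions independent, provided a window in the middle is left free. We need this uniformly in $q$ and for all $n$. Subfield subgroups are a known obstacle here, see \cite{Br}, \cite{BB}, and we deal with them in Section \ref{s:growth}.

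The main new step concerns the window. We replace $a$ by $ka$, where $k$ runs over exponentially many divisors of one polynomial of small degree. The set of those $k$ for which $ka/f$ has a large partial quotient in the window is sparse, and it takes few values as $a$ varies. A high moment shows that the $k$ which are good outside the window cannot gather in any one of these sets.

We do not prove the whole conjecture. The next range already seems to need another idea.

\bigskip
\noindent{\bf Problem.} {\it Let $q$ be large and odd. Is $N_1(f)>0$ for every irreducible $f$ of degree at most $q^2$?}

\section{Definitions}

Throughout, $q$ is odd, $A=\F_q[t]$, and $f$ is monic and irreducible of degree $n$. Put $\F=A/(f)$ and $Q=q^n$. Let $A_{<h}$ be the set of polynomials of degree less than $h$. We write $\tau(x)$ for the number of monic divisors of $x$, and $\omega(x)$ for the number of irreducible ones.

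On $\F_q((1/t))$ we use the norm $|x|=q^{\deg x}$. Let $\T=\{\sum_{i\ge1}\alpha_it^{-i}\}$, and call the $\alpha_i$ {\it digits}. Multiples of $\alpha\in\T$ are reduced modulo $A$, and $\|\alpha\|$ is the norm of the fractional part. Put $\mathbf e(\alpha)=\chi(\alpha_1)$ for a fixed non-trivial additive character $\chi$ of $\F_q$. The symbols $\Pr_\alpha,\E_\alpha$ refer to Haar measure on $\T$, and $\Pr_a,\E_a$ to the uniform measure on $\F$. The first $n$ digits of $a/f$ are uniformly distributed.

Let $\alpha=[0;b_1,b_2,\dots]$ have convergents $y_i/x_i$, where $x_{-1}=0$ and $x_0=1$. An index $J$ is {\it normal} if $J=\deg x_i$ for some $i$. The {\it tail} at $J$ is $\xi=[0;b_{i+1},\dots]$. With $\theta_i=x_i\alpha-y_i$ one has
\begin{equation}\label{f:theta}
|\theta_{i-1}|=q^{-J},\qquad \theta_i=-\xi\theta_{i-1},\qquad x_{i-1}/x_i=[0;b_i,\dots,b_1].
\end{equation}
To prescribe $b_1,\dots,b_i$ is to prescribe the first $2J$ digits, and $\alpha\mapsto\xi$ is a similarity of this ball onto $\T$. Hence the partial quotients are independent. Also, the indices $J\ge1$ are normal independently, each with probability $1-1/q$.

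For $j\ge0$ and $E\ge1$ put
\[
B_j^E=\{\alpha:\ \|x\alpha\|<q^{-j-E}\ \text{for some }x\ne0,\ \deg x\le j\},\qquad B_j=B_j^D .
\]
This set depends on the first $2j+E$ digits. Convergents are best approximations, so $\alpha\in B_j^E$ exactly when none of $j+1,\dots,j+E$ is normal. Thus $N_D(f)$ counts the $a\neq0$ with $a/f\notin B_j$ for $0\le j\le n-D-1$. For such $j$, the inclusion $a/f\in B_j$ says that $ax\equiv y\pmod f$ for some non-zero $x,y$ with $\deg x\le j$ and $\deg y\le n-D-1-j$. Therefore
\begin{equation}\label{f:sym}
a/f\in B_j\iff a^{-1}/f\in B_{n-D-1-j}.
\end{equation}

Finally, put
\[
\beta=q^{-D},\qquad p=(1-1/q)\beta,\qquad \rho=e^{-pn}.
\]
Constants implied by $\ll$ and $O(\cdot)$ are absolute.

\section{Simple facts on continued fractions and Kloosterman sums}

The first lemma says that a given block of digits is soon forgotten.

\begin{lemma}\label{l:forget}
Fix the first $2j+E$ digits of $\alpha$ so that $\alpha\notin B_j^E$. Then the indices greater than $j+E$ are still normal independently, each with probability $1-1/q$.
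\end{lemma}
\begin{proof}
Put $h=2j+E$ and let $J$ be the largest normal index with $2J\le h$. The tail $\xi$ at $J$ is uniform apart from its first $h-2J$ digits, which are fixed.

Suppose these digits vanish. Then all we know is that $J+1,\dots,h-J$ are not normal. Since $\alpha\notin B_j^E$, we have $J>j$, and so $h-J<j+E$.

Otherwise the next normal index $J'\le h-J$ is determined. As $2J'>h$, the tail at $J'$ is uniform. If $J>j$, then $J'<j+E$. If $J\le j$, then $J'\le j+E$ because $\alpha\notin B_j^E$.
\end{proof}

We use Weil's bound, which for odd $q$ holds for every modulus $R\in A$, see \cite{Bag}:
\[
\Bigl|\sum_{d\bmod R,\ (d,R)=1}\mathbf e\bigl((ud+vd^{-1})/R\bigr)\Bigr|\le2^{\omega(R)}|R|^{1/2}|(u,v,R)|^{1/2}.
\]

\begin{lemma}\label{l:hyp}
Let $\mathcal C,\mathcal D$ be cosets of additive subgroups of $A/(R)$, and let $\mathcal D^*$ be the set of units in $\mathcal D$. Suppose that the subgroup of $\mathcal C$ contains $g A_{<\deg R-h}$ for a unit $g$. Then for any unit $w$
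\[
|\{d\in\mathcal D^*:\ wd^{-1}\in\mathcal C\}|\le|\mathcal C||\mathcal D^*|/|R|+2^{\omega(R)}(|R|q^h)^{1/2}.
\]
\end{lemma}
\begin{proof}
Expand the indicators of $\mathcal C$ and $\mathcal D$ in additive characters. In each expansion the absolute values of the coefficients sum to one. The trivial character for $\mathcal C$ gives the first term. Any other character $\mathbf e(v\cdot/R)$ that occurs is trivial on $gA_{<\deg R-h}$. This group maps onto $A/(R')$ for each $R'\mid R$ with $\deg R'\le\deg R-h$. Hence $\deg(v,R)<h$, and Weil's bound gives the second term.
\end{proof}

\begin{lemma}\label{l:count}
Let $M$ be square-free of degree $\mu\ge2$, and let $\Delta\ge12\mu$.

$1)$ A class modulo $M$ contains at most $2q^{2\Delta+1}|M|^{-3}$ matrices $\left(\begin{smallmatrix}c&c'\\d&d'\end{smallmatrix}\right)\in\SL_2(A)$ with $\deg c=\Delta$ and $\deg c',\deg d<\Delta$.

$2)$ A primitive class of pairs modulo $M$ contains at least $\frac14(q-1)q^{2\Delta}|M|^{-2}$ coprime pairs $(x,x')$ with $\deg x=\Delta>\deg x'$.
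\end{lemma}
\begin{proof}
1) Fix $c$, and put $M_1=(c,M)$, $M_2=M/M_1$, $R=cM_1$. The class of $d'$ determines the unit $w\equiv cd'-1\equiv c'd\pmod R$. The entry $d$ lies in a coset of size $q^\Delta/|M|$. The entry $c'$ lies in a coset of $M_2A_{<\Delta-\deg M_2}$, which has index $|M|$ in $A/(R)$. By Lemma \ref{l:hyp} with $h=\mu$, there are at most $q^\Delta|M|^{-2}+\tau(c)q^{\Delta/2}|M|$ matrices with this $c$. The sum over $c$ is at most
\[
q^{2\Delta+1}|M|^{-3}+(\Delta+1)q^{3\Delta/2+1}|M|,
\]
and the second term does not exceed the first.

2) There are $(q-1)q^{2\Delta}|M|^{-2}$ pairs in all. A common prime factor $P$ cannot divide $M$. If $\deg P\le\Delta-\mu$, it occurs for a proportion $|P|^{-2}$ of the pairs, and $\sum_P|P|^{-2}<1/2$. There are at most $2q^\Delta$ larger primes to consider, and each divides at most one pair.
\end{proof}

\section{Growth in $\SL_2(\F)$ and the two ends of the fraction}\label{s:growth}

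We use the Bourgain--Gamburd theorem \cite{BG} in the following form.

\begin{theorem}\label{t:BG}
For any $\eta>0$ there is $\eta'>0$ such that the following holds for large $Q$. Let $\nu\ge0$ be a measure of mass at most one on $G=\SL_2(\F_Q)$. Suppose that $\nu(gH)\le Q^{-\eta}$ for all $g\in G$ and all proper subgroups $H$. Then $\|\pi(\nu)\|\le Q^{-\eta'}$ for every non-trivial irreducible unitary representation $\pi$.
\end{theorem}

To get this form, complete $\nu$ to a probability measure by adding a multiple of the uniform one, and pass to the symmetric measure $\nu^**\nu$. The hypothesis on cosets persists under convolution. By the flattening lemma and the product theorem \cite{H}, \cite{Din}, \cite{BGT}, \cite{PS}, a bounded convolution power has squared $\ell^2$--norm at most $Q^{1/2}/|G|$; see \cite{BGGT} or \cite[Chapter 1]{Tao}. It remains to apply to this power the bound
\begin{equation}\label{f:Frob}
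\|\pi(\nu)\|^2\le\frac{2|G|}{Q-1}\|\nu\|_2^2 ,
\end{equation}
which follows from Parseval's identity and $\dim\pi\ge(Q-1)/2$.

Fix a non-zero $M\in A$ and an integer $\ell$. A {\it random word of length $T$} is a product of $T$ independent factors which are alternately
\[
u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}\quad\text{and}\quad v(s)=\begin{pmatrix}1&0\\Ms&1\end{pmatrix},
\]
with $s$ uniform among the polynomials of degree at most $\ell$. Let $\Omega$ be an algebraic closure of $\F_q(t)$, and extend $|\cdot|$ to $\Omega$.

\begin{lemma}\label{l:words}
Let $W$ be a random word of length $T$. For $\zeta,\zeta'\in\mathbb P^1(\Omega)$ one has
\begin{equation}\label{f:point}
\Pr(W\zeta=\zeta')\le\varepsilon(T):=2^{T+1}q^{-\ell(T/2-1)}.
\end{equation}
If $\ell$ and $T$ exceed an absolute constant, then for any non-zero matrix $R$ over $\Omega$ and any $z\in\Omega$
\begin{equation}\label{f:plane}
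\Pr(\tr(WR)=z)\le q^{-\ell T/40}.
\end{equation}
\end{lemma}
\begin{proof}
Apply the factors to $\zeta$ one by one, using the coordinates $\zeta$ and $1/\zeta$ in turn. We get a recursion $z_i=\sigma_i+1/z_{i-1}$, where $\sigma_i$ is $s_i$ or $Ms_i$. Call the step $i$ good if $|z_{i-1}|>1$. At a good step $z_i$ determines $\sigma_i$ and $z_{i-1}$. At any step $z_i$ and $\sigma_i$ determine $z_{i-1}$. So the sequences with given $z_T$ and at least $T/2$ good steps have total probability at most $2^Tq^{-\ell T/2}$. Further, whatever $z_{i-1}$ is, the inequality $|z_i|\le1$ has probability at most $q^{-\ell}$. Thus more than $T/2$ steps are bad with probability at most $2^Tq^{-\ell(T/2-1)}$. This proves \eqref{f:point}.

Cut $W=W_1W_2$ in the middle, and let $W_1'$ be an independent copy of $W_1$. By the Cauchy--Schwarz inequality, the square of the probability in \eqref{f:plane} is at most
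\begin{equation}\label{f:CS}
\Pr\bigl(\tr(W_2RW_1)=\tr(W_2RW_1')=z\bigr).
\end{equation}
Below, $o(1)$ refers to $\ell,T\to\infty$.

First let $z=0$. If $R$ has rank one, then \eqref{f:point} applies directly. Let $R$ be invertible. The event $W_1'=\pm W_1$ has probability at most $\varepsilon(\lfloor T/2\rfloor)$. Outside it, the equations in \eqref{f:CS} put $W_2$ in a two-dimensional space. Such a space, if it contains an invertible $g$, is spanned by $g$ and some $gN$. All its invertible elements send an eigenline $\zeta$ of $N$ to $g\zeta$. Hence \eqref{f:CS} is at most $2\varepsilon(\lfloor T/2\rfloor)$, and
\[
\Pr(\tr(WR)=0)\le q^{-(1/8-o(1))\ell T}.
\]

For general $z$, the equations in \eqref{f:CS} give $\tr(W_2R')=0$ with $R'=R(W_1-W_1')$. By \eqref{f:point} we have $\Pr(R'=0)\le\varepsilon(\lfloor T/2\rfloor)$. If $R'\ne0$, we apply the case $z=0$ to $W_2$. So the left side of \eqref{f:plane} is at most $q^{-(1/32-o(1))\ell T}$.
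\end{proof}

\begin{theorem}\label{t:mix}
There are absolute constants $\delta,\kappa>0$ with the following property. Let $\delta^{-1}\le\ell\le\delta n$, and let $M\ne0$, $\deg M\le\delta\ell$. Suppose that $X,Y\subseteq\F$ are invariant under addition of polynomials of degree at most $\ell$. Then
\[
\bigl|\Pr_a\bigl(a\in X\setminus\{0\},\ (Ma)^{-1}\in Y\bigr)-\Pr_a(X)\Pr_a(Y)\bigr|\le q^{-\kappa\ell}.
\]
\end{theorem}
\begin{proof}
Let $\pi$ be the representation of $G=\SL_2(\F)$ on functions on $\mathbb P^1(\F)$, with the uniform probability measure. The averages $U$ of $\pi(u(s))$ and $V$ of $\pi(v(s))$ are orthogonal projections. Let $\varphi$ and $\psi$ be the indicators of $X$ and of $\{a:(Ma)^{-1}\in Y\}$, with their means subtracted. Then $U\varphi=\varphi$ and $V\psi=\psi$. Up to $O(1/Q)$, we must bound $\langle\varphi,\psi\rangle$. By the spectral theorem for $UVU$ and H\"older's inequality,
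\begin{equation}\label{f:power}
|\langle\varphi,\psi\rangle|^{2h}\le\langle UVU\varphi,\varphi\rangle^h\le\|(UV)^h\varphi\|.
\end{equation}
Take $h=\lfloor1.005n/(2\ell+\deg M)\rfloor$. Then $(UV)^h=\E\,\pi(W)$, where $W$ is a random word of length $T=2h$. Its entries have degree at most $1.005n$, and $\ell T\ge1.004n$ for small $\delta$. It is enough to bound the right side of \eqref{f:power} by $Q^{-c}$ with an absolute $c>0$.

\smallskip
{\it The $\ell^2$--norm.} If $W'$ is an independent copy of $W$, then $W^{-1}W'$ is a random word of length $2T-1$. So $\Pr(W=W')\le Q^{-1.003}$ by \eqref{f:point}. Discard the values of $W$ whose probability exceeds $Q^{-1.002}$. Their total mass is at most $Q^{-0.001}$. Let $\nu$ be the image in $G$ of the remaining measure.

If $W+fZ\in\SL_2(A)$, then $\tr(W\,\mathrm{adj}\,Z)=-f\det Z$. For a given $Z\ne0$ this has probability at most $Q^{-0.025}$ by \eqref{f:plane}. Two values of $W$ which agree modulo $f$ differ by some $fZ$, and at most $q^4Q^{0.02}$ matrices $Z$ can arise. Therefore
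\begin{equation}\label{f:l2}
\|\nu\|_2^2\le2Q^{-1.002}.
\end{equation}

\smallskip
{\it Subgroups.} By Dickson's classification \cite{Di}, a proper subgroup of $G$ is of one of three kinds. It has order at most $4Q$, or it lies in a Borel subgroup, or it contains with index at most two a $\mathrm{GL}_2(\F)$--conjugate $H_0$ of $\SL_2(\F_{\sqrt Q})$. Cosets of the first kind have mass $O(Q^{-0.001})$ by \eqref{f:l2}.

For Borel subgroups we use the determinant argument of Shkredov \cite[Section 6]{Sh20}. Fix all factors of $W$ except the first $\lfloor T/5\rfloor$. Their product $W_1$ has entries of degree less than $n/4$. If $W$ lies in a given coset of a Borel subgroup, then the entries of $W_1$ satisfy a fixed non-trivial homogeneous linear equation over $\F$. For any four solutions, the $4\times4$ determinant of the entries is divisible by $f$ and has degree less than $n$, so it vanishes. Hence the solutions lie in a hyperplane over $\F_q(t)$. By \eqref{f:plane} the coset has mass at most $Q^{-0.004}$.

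We do not show that cosets of the third kind have small mass. Instead, remove from $\nu$, one at a time, its restrictions to cosets $gH_0$ whose remaining mass exceeds $Q^{-0.0005}$. We remove at most $Q^{0.0005}$ pieces, and Theorem \ref{t:BG} applies to what is left. The group $H_0$ has two orbits on $\mathbb P^1(\F)$, one of which has only $\sqrt Q+1$ points. Since $|\varphi|\le1$ and $\varphi$ has mean zero, its projection to the $H_0$--invariant functions has norm $O(Q^{-1/4})$. On the orthogonal complement we use \eqref{f:Frob} for the group $H_0$, together with \eqref{f:l2}. There each piece acts with norm $O(Q^{-0.001})$. So all pieces together contribute $O(Q^{-0.0005})$ to $\|\pi(\nu)\varphi\|$, as needed.
\end{proof}

\section{Some facts about multiplicative translates}\label{s:translates}

In this section $\beta$ is sufficiently small, and $\beta^{-1/2}\le n$, $Dn^2\le\beta^{-3}$. Put
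\[
\lambda=\max\{\beta n,\beta^{-1/10}\},\qquad m=\lceil\lambda\max\{20,2/\kappa\}\rceil,\qquad \mu=2mD.
\]
As $\beta\to0$ we have
\begin{equation}\label{f:param}
D\beta\lambda^2\le1,\qquad \rho\ge e^{-\lambda},\qquad \log n=o(\lambda),\qquad \lambda^2+\mu=o(n).
\end{equation}

There are at least $q^D/(2D)\ge2m$ monic irreducible polynomials of degree $D$. Take $2m$ of them, split them into $m$ pairs, and let $M$ be their product. Thus $\deg M=\mu$. A {\it multiplier} is a product $k$ of one prime from each pair, so $\deg k=\mu/2$. Two multipliers are {\it distant} if they differ in at least $m/4$ pairs. In that case $M/k$ and $M/k'$ are distant as well. By Hoeffding's inequality, a greedy choice gives a set $\K$ of pairwise distant multipliers with $|\K|\ge e^{m/8}$.

Let $J=\deg x_i\le j$ be normal for $\alpha$, with tail $\xi$, and put $(x,x')=(x_i,x_{i-1})$. Write a vector of $A^2$ as $c(x_i,y_i)+d(x_{i-1},y_{i-1})$. By \eqref{f:theta}, we have $k\alpha\in B_j$ if and only if there are $c\ne0$ and $d$ with
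\begin{equation}\label{f:local}
\deg c\le j-J+\mu/2,\qquad |c\xi-d|<q^{J-j-D},\qquad k\mid cx+dx' .
\end{equation}
This condition involves only $(x,x')\bmod M$ and the first $2(j-J)+D+\mu/2$ digits of $\xi$. It remains valid if we multiply the two basis vectors by elements of $\F_q^*$ and rescale $\xi$ accordingly. Such a rescaling preserves the measure on $\xi$.

All indices $j,j'$ below lie between $0$ and $n-D-1$. Let $R_j(\alpha)$ be the number of monic $x$ with $\deg x\le j$ and $\|x\alpha\|<q^{-j-D}$. It majorizes the indicator of $B_j$.

\begin{lemma}\label{l:cov}
We have $\E_\alpha R_j\le2\beta$. If multipliers $k,k'$ differ in $s\ge0$ pairs, then
\[
\mathrm{Cov}\bigl(R_j(k\alpha),R_{j'}(k'\alpha)\bigr)\le8n^3(4\beta)^s .
\]
In particular, $\Pr_\alpha(k\alpha\in B_j,\ k'\alpha\in B_{j'})\le5\beta^2$ for distant $k,k'$.
\end{lemma}
\begin{proof}
One has $R_j(\alpha)=q^{-j-D}\sum_x\sum_{\deg u<j+D}\mathbf e(ux\alpha)$, and the terms with $u=0$ give the mean. The covariance equals $q^{-j-j'-2D}$ times the number of solutions of $uxk=u'x'k'\ne0$.

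Put $k_0=k/(k,k')$ and $k_0'=k'/(k,k')$. Each is a product of $s$ primes. We have $ux=k_0'z$ and $u'x'=k_0z$ for some $z$. Since $\sum_{0\ne z\in A_{<h}}\tau(z)^2\le h^3q^h$,
\[
\sum_{z\ne0,\ \deg(k_0'z)<2j+D}\tau(k_0'z)^2\le(2n)^3q^{2j+D}(4\beta)^s .
\]
The same holds for $k_0$ and $j'$, and the Cauchy--Schwarz inequality gives the bound for the covariance. The last claim follows from $\log n=o(m)$.
\end{proof}

The last bound survives conditioning on early digits.

\begin{lemma}\label{l:pair}
Let $k,k'$ be distant, $j_0\ge0$, and $j,j'\ge j_0+15\mu$. Fix the first $2j_0+D+\mu/2$ digits of $\alpha$ so that $k\alpha\notin B_{j_0}$. Then the conditional probability that $k\alpha\in B_j$ and $k'\alpha\in B_{j'}$ is $O(\beta^2)$.
\end{lemma}
\begin{proof}
Put $E=D+\mu/2$. Since $\|xk\alpha\|\le|k|\|x\alpha\|$, we have $\alpha\notin B^E_{j_0}$, and Lemma \ref{l:forget} applies. Let $J_1$ be the first normal index after $j_0+E$. Let $J$ be the last normal index not exceeding $j_1=\min\{j,j'\}$. Outside an event of conditional probability at most $2\beta^2$, we have $J_1\le j_0+E+2D$ and $J\ge j_1-2D$. Then $\Delta=J-J_1\ge12\mu$.

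For a primitive pair $\sigma=(x,x')\bmod M$, let $\Phi_J(\sigma)$ be the measure of those $\xi$ with $|\xi|<q^{J-j_1}$ for which \eqref{f:local} is solvable for both $(k,j)$ and $(k',j')$. This function does not change when $x$ and $x'$ are multiplied by non-zero constants.

Condition on the partial quotients up to $J_1$. They determine the fixed digits and the pair $\sigma_1$ at $J_1$. Each continuation of total degree $\Delta$ has probability $q^{-2\Delta}$. It replaces $\sigma_1$ by $\sigma_1\gamma$, where $\gamma$ is the product of the corresponding matrices $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$. Rescaling the columns of $\gamma$ gives $q-1$ of the matrices counted in part 1 of Lemma \ref{l:count}. Different continuations give different matrices. Hence a given value of $J$ contributes at most
\[
\frac{2q}{q-1}|M|^{-3}\sum_{\gamma\in\SL_2(A/(M))}\Phi_J(\sigma_1\gamma)\le3|M|^{-2}\sum_\sigma\Phi_J(\sigma).
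\]
Without any conditioning, by the last formula in \eqref{f:theta}, the same $J$ contributes
\begin{equation}\label{f:Haar}
q^{-2J}\sum_{\substack{x\ \mathrm{monic},\ \deg x=J>\deg x'\\(x,x')=1}}\Phi_J(x,x').
\end{equation}
By part 2 of Lemma \ref{l:count} this is at least $\frac14|M|^{-2}\sum_\sigma\Phi_J(\sigma)$. Summing over $J$ and using Lemma \ref{l:cov}, we bound the conditional probability by $2\beta^2+12\cdot5\beta^2$.
\end{proof}

Now we show that distant translates avoid large partial quotients almost independently. The recursion is of the kind used in the local lemma and by Peres and Schlag \cite{PeS}.

\begin{lemma}\label{l:surv}
Let $k_1,\dots,k_s$ be pairwise distant multipliers, $s\le144m$. Let $\mathcal A_j$ be the event that $k_i\alpha\notin B_{j'}$ for all $i\le s$ and $j'\le j$. Then
\[
\Pr_\alpha(\mathcal A_j)=\exp\bigl(-spj+O(s\beta+s^2D\beta^2n)\bigr)=\exp(-spj+O(s)).
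\]
\end{lemma}
\begin{proof}
Put $Z_j=\Pr_\alpha(\mathcal A_j)$, where $\mathcal A_j=\T$ for $j<0$. Let $C_{i,j}$ be the event that, for $k_i\alpha$, the index $j$ is normal and $j+1,\dots,j+D$ are not. Then $\mathcal A_j=\mathcal A_{j-1}\setminus\bigcup_iC_{i,j}$.

Given the first $h+\mu/2$ digits of $\alpha$, the first $h$ digits of each $k_i\alpha$ are fixed and its other digits are uniform. So Lemma \ref{l:forget} gives
\begin{equation}\label{f:first}
\Pr_\alpha(\mathcal A_{j-D-1}\cap C_{i,j})=pZ_{j-D-1},\qquad j\ge1,
\end{equation}
while $\Pr_\alpha(C_{i,0})=\beta$. Thus $Z_{j-1}-Z_j\le s\beta Z_{j-D-1}$. Since $sD\beta=o(1)$, induction yields $Z_j\ge(1-2s\beta)Z_{j-1}$. We also have $s\mu\beta\ll D\beta\lambda^2\le1$. It follows that
\begin{equation}\label{f:back}
Z_{j-D-1}=(1+O(sD\beta))Z_{j-1},\qquad Z_{j-16\mu}\ll Z_{j-1}.
\end{equation}

The difference $Z_{j-1}-Z_j$ equals the sum of \eqref{f:first} over $i$, with an error of at most
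\[
\sum_{i\ne i'}\ \sum_{j-D\le j'\le j}\Pr_\alpha(\mathcal A_{j-16\mu}\cap C_{i,j}\cap C_{i',j'}).
\]
There are no terms with $i=i'$, because $C_{i,j}$ and $C_{i,j'}$ are disjoint for $j-D\le j'<j$. Each term is $O(\beta^2Z_{j-16\mu})$ by Lemma \ref{l:pair}, or by Lemma \ref{l:cov} if $j<16\mu$. Using \eqref{f:back}, we get
\[
Z_j=\bigl(1-sp+O(s^2D\beta^2)\bigr)Z_{j-1},\qquad j\ge1 .
\]
This gives the first formula. The second follows since $sD\beta^2n\ll D\beta\lambda^2\le1$.
\end{proof}

We turn to the middle of the fraction. Put $j(\ell)=\lfloor(n-D-\ell-1)/2\rfloor$ and $j_*=j(m)$. The {\it window} is
\[
I=\{j:\ j_*<j<n-D-1-j_*\},\qquad |I|\le m .
\]
The {\it pattern} of $\alpha$ is
\[
\Pi(\alpha)=\{k\in\K:\ k\alpha\in B_j\ \text{for some }j\in I\}.
\]
Call a subset of $\K$ {\it sparse} if it has at most $\beta^{1/3}|\K|$ elements.

\begin{lemma}\label{l:pattern}
There is a family $\mathcal P$ of at most $\beta^{-12m}$ sparse subsets of $\K$ such that
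\[
\Pr_a\bigl(\Pi(a/f)\notin\mathcal P\bigr)\le3e^{-2\lambda}.
\]
\end{lemma}
\begin{proof}
We begin with Haar measure. The function $|\K|^{-1}\sum_{k\in\K}\sum_{j\in I}R_j(k\alpha)$ majorizes $|\Pi(\alpha)|/|\K|$. By Lemma \ref{l:cov}, its mean is at most $2m\beta\ll\beta^{1/2}$ and its variance is at most $8m^2n^3(e^{-m/8}+(4\beta)^{m/4})$. By Chebyshev's inequality and \eqref{f:param},
\begin{equation}\label{f:dense}
\Pr_\alpha(\Pi(\alpha)\text{ is not sparse})\le e^{-m/10}\le e^{-2\lambda}.
\end{equation}
The pattern depends on more than $n$ digits, so this bound has to be transferred to $a/f$.

Let $J$ be the last normal index of $a/f$ not exceeding $j_*$. The event $J\le j_*-m$ depends on fewer than $n$ digits, so its probability is $q^{-m}\le e^{-2\lambda}$. Assume that $J>j_*-m$, and put $h=3\mu$. By \eqref{f:local}, the pattern is determined by $J$, by $(x,x')\bmod M$ and by the first $h$ digits of $\xi$. So there are at most $mq^{5\mu}\le q^{6\mu}=\beta^{-12m}$ patterns. Let $\mathcal P$ consist of the sparse ones.

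Fix $J$. Rescale $(x_i,f\theta_i)$ and $(x_{i-1},f\theta_{i-1})$ to vectors $(x,z)$ and $(x',z')$ of $A^2$, with $x$ monic and $xz'-x'z=f$. The triple $(x,x',z)$ determines $a\equiv z/x\pmod f$. Moreover,
\[
\deg z<n-J,\qquad x'z\equiv-f\!\!\pmod x,\qquad \xi=-\frac z{z'}=-\frac{\eta}{1+\eta x'/x},\quad\text{where }\eta=\frac{xz}f .
\]
Let $\Phi_J(x,x')$ now be the measure of those $\xi$ with $|\xi|<q^{J-j_*}$ which give a pattern that is not sparse.

For fixed $x$, split the residues $x'\bmod x$ according to $x'\bmod M$ and the first $h$ digits of $x'/x$. This gives at most $q^{\mu+h}$ cosets $\mathcal D$. The map $\eta\mapsto\xi$ is an isometry of $\T$, and its action on the first $h$ digits depends only on $\mathcal D$. So the event in question selects $q^h\Phi_J(x,x')$ values of the first $h$ digits of $\eta$. Each value puts $z$ in a coset of $A_{<n-J-h}$. This coset embeds in $A/(x)$, because $0\le n-2J\le h$. By Lemma \ref{l:hyp}, the number of corresponding pairs $(x',z)$ is at most
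\[
q^{n-2J-h}|\mathcal D^*|+\tau(x)q^{(J+h)/2}.
\]
Sum over the selected values and over $\mathcal D$, $x$ and $J$, and divide by $q^n$. For each $J$ the first terms give exactly the expression \eqref{f:Haar}, so in total they give at most the left side of \eqref{f:dense}. The second terms give at most $n^2q^{9\mu-n/4}\le e^{-2\lambda}$.
\end{proof}

\section{The proof of the main result and two applications}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\beta$ is small, since otherwise $q$ and $n$ are bounded. Counting the pairs $(x,y)$ described before \eqref{f:sym}, we see that $\Pr_a(a/f\in B_j)\ll\beta$ for each $j$. This proves \eqref{f:main} when $n<\beta^{-1/2}$. So we may use the notation and the results of Section \ref{s:translates}.

Let $L_\ell(a)$ be the indicator of the event that $a/f\notin B_j$ for all $j\le j(\ell)$. It depends on the first $n-\ell-1$ digits, so it is invariant under addition of polynomials of degree at most $\ell$. Put
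\[
F_\ell(a)=L_\ell(a)L_\ell(a^{-1}),\qquad F_\ell(0)=0 .
\]
Let $B(a)$ be the indicator of the event that $a/f\in B_j$ for some $j\in I$. By \eqref{f:sym},
\begin{equation}\label{f:split}
N_D(f)/Q=\E_aF_m-\E_aF_mB .
\end{equation}

To compute the first term, apply Theorem \ref{t:mix} with the polynomial $1$ in place of $M$. Then apply Lemma \ref{l:surv} with $s=1$, noting that $k_1\alpha$ is uniform. Since $q^{-\kappa m}\le e^{-2\lambda}$, we get
\begin{equation}\label{f:outer}
\E_aF_m=(\E_aL_m)^2+O(e^{-2\lambda})=\rho\bigl(1+O(\beta^{1/3})\bigr).
\end{equation}

For the second term put
\[
r=144m,\qquad \ell'=\lceil r\lambda/\kappa+\mu/\delta\rceil,\qquad \ell=\ell'+\mu/2 .
\]
By \eqref{f:param} we have $m\le\ell=o(n)$ and $\beta\ell\ll1$. Let $k_1,\dots,k_s\in\K$ be distinct, where $1\le s\le r$. For $a\ne0$,
\[
\prod_{i=1}^sF_\ell(k_ia)=\prod_{i=1}^sL_\ell(k_ia)\cdot\prod_{i=1}^sL_\ell\Bigl(\frac M{k_i}\,b\Bigr),\qquad b=(Ma)^{-1}.
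\]
The first product is a function of $a$ and the second is a function of $b$. Both are invariant under addition of polynomials of degree at most $\ell'$. Each depends on at most $n$ digits, so its mean is given by Lemma \ref{l:surv}. Also, $e^{-2pj(\ell)}\ll\rho$ and $q^{-\kappa\ell'}\le e^{-r\lambda}\le\rho^s$. Hence Theorem \ref{t:mix} gives
\begin{equation}\label{f:joint}
\E_a\prod_{i=1}^sF_\ell(k_ia)\le(C\rho)^s
\end{equation}
with an absolute constant $C\ge1$.

For a sparse set $\Pi$ put $S_\Pi(a)=|\K|^{-1}\sum_{k\in\Pi}F_\ell(ka)$. At most $2^rr^{r-s}|\Pi|^s$ tuples in $\Pi^r$ have exactly $s$ distinct entries. Moreover, $r/|\K|\le\rho\beta^{1/3}$, since $|\K|\ge e^{5\lambda/2}$. Thus \eqref{f:joint} implies
\begin{equation}\label{f:moment}
\E_aS_\Pi^r\le2^r\sum_{s=1}^r\Bigl(\frac r{|\K|}\Bigr)^{r-s}(C\rho\beta^{1/3})^s\le(4C\rho\beta^{1/3})^r .
\end{equation}

Multiplication by $k$ permutes $\F$, and $F_m\le F_\ell$. Therefore
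\[
\E_aF_mB=\E_a\frac1{|\K|}\sum_{k\in\K}F_m(ka)B(ka)\le\E_aS_{\Pi(a/f)}(a).
\]
By Lemma \ref{l:pattern}, H\"older's inequality and \eqref{f:moment}, the right side is at most
\[
3e^{-2\lambda}+\Bigl(\sum_{\Pi\in\mathcal P}\E_aS_\Pi^r\Bigr)^{1/r}\le3e^{-2\lambda}+4C\rho\beta^{1/3-1/12}\ll\rho\beta^{1/4}.
\]
Together with \eqref{f:split} and \eqref{f:outer}, this gives \eqref{f:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
Take $D=1$. The main term of \eqref{f:main} equals $(q-1)^n\exp(O(n/q^2))$, and $n/q^2\le q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:fixed}]
Take
\[
D=\bigl\lceil\tfrac23\log_qn+\tfrac13\log_q(1+\log_qn)\bigr\rceil+C_1,
\]
where $C_1$ is a large absolute integer. If $D>n$, any numerator will do. Otherwise Theorem \ref{t:main} applies, because
\[
q^{3D}\ge3^{3C_1}(1+\log_qn)\,n^2\ge Dn^2 .
\]
The relative error in \eqref{f:main} is $O(3^{-C_1/4})$, so $N_D(f)>0$.
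\end{proof}

\begin{remark}
The exponent $3/2$ comes from the following balance. There are $\beta^{-O(\lambda)}$ patterns, so the moment must have order about $\lambda$. Each of its factors has density about $e^{-\lambda}$, so Theorem \ref{t:mix} needs a free window of length about $\lambda^2$. Ignoring the conditions in that window is harmless only while $\beta\lambda^2$ is bounded, up to logarithmic factors.
\end{remark}

\end{document}
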